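\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\allowdisplaybreaks

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbf s}
\newcommand{\bb}{\mathbf b}
\newcommand{\kb}{\mathbf k}
\newcommand{\X}{\mathbf X}
\newcommand{\Nb}{\mathbf N}
\newcommand{\B}{\mathcal B}
\newcommand{\alphab}{\boldsymbol{\alpha}}
\newcommand{\gammab}{\boldsymbol{\gamma}}
\newcommand{\thetab}{\boldsymbol{\theta}}

\begin{document}

\title{Values at non-positive integers of generalized Euler-Zagier multiple zeta-functions: a proof by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}\\
{\it\small Essouabri and Matsumoto expressed the directional limits of generalized Euler-Zagier multiple zeta-functions at non-positive integers through classical Bernoulli numbers. We give a short, self-contained proof of their formula under the original hypotheses, without using any integral. Subtracting explicit telescoping series leaves the formula plus a convergent remainder. In the limit the remainder vanishes term by term, because a polynomial that tends to zero at infinity is zero.}

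\medskip
\noindent
{\small\bf Mathematics Subject Classifications: Primary 11M32; Secondary 11M41.}

\section{Introduction and the statement of the theorem}

We write $\N_0$ for the set of non-negative integers. Complex powers are taken on the principal branch.

Throughout the paper $\gammab=(\gamma_1,\dots,\gamma_n)$ and $\bb=(b_1,\dots,b_n)$ are fixed points of $\C^n$ with
\begin{equation}\label{hyp}
\Re(\gamma_j)>0,\qquad \Re(b_j)>-\Re(\gamma_1)\qquad(1\le j\le n).
\end{equation}
They determine the generalized Euler-Zagier multiple zeta-function
\begin{equation}\label{zeta}
\zeta_n(\s;\gammab;\bb):=\sum_{\substack{m_1\ge1\\ m_2,\dots,m_n\ge0}}\ \prod_{j=1}^n(z_j+b_j)^{-s_j},
\qquad z_j:=\gamma_1m_1+\dots+\gamma_jm_j .
\end{equation}
Put $\sigma_j=\sigma_j(\s):=\sum_{i=j}^n(s_i-1)$, so that $\sigma_{n+1}=0$ and $s_j+\sigma_{j+1}=\sigma_j+1$. The series \eqref{zeta} converges absolutely and locally uniformly in
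$$\mathcal D_n:=\{\s\in\C^n\mid \Re(\sigma_j)>0\ \text{ for } 1\le j\le n\}.$$
Indeed, by \eqref{hyp} both $z_j$ and $z_j+b_j$ have positive real part and modulus $\asymp m_1+\dots+m_j$, and one sums over $m_n,\dots,m_1$ in turn, using $\sum_{k\ge m}k^{-1-\eta}\le(1+1/\eta)m^{-\eta}$ for $\eta>0$. The sum extends meromorphically to $\C^n$ and is holomorphic outside
$$\mathcal P:=\{\s\in\C^n\mid -\sigma_j\in\N_0\ \text{ for some } j\le n\}.$$
This known fact will also come out of Proposition \ref{key}.

The study of limit values at non-positive integers goes back to S.~Akiyama, S.~Egami and Y.~Tanigawa \cite{AET}. Y.~Komori \cite{Ko} showed that the directional limits below exist, and D.~Essouabri and K.~Matsumoto \cite{EM} evaluated them in terms of the Bernoulli numbers $B_k$, given by $x/(e^x-1)=\sum_{k\ge0}B_kx^k/k!$. The proof in \cite{EM} first continues a larger class of series and integrals, with bounds uniform in the parameters. It then extends a Raabe-type lemma of E.~Friedman and A.~Pereira \cite{FP} by means of Carlson's theorem, and ends with analytic continuation in $\bb$ and in $\gammab$.

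For $\gammab=(1,\dots,1)$, explicit formulas of another shape are due to T.~Onozuka \cite{On} and to H.~Murahara and T.~Onozuka \cite{MO}. The latter paper allows Lerch twists and non-linear approaches to the point, provided that every coordinate moves. It changes variables in an $n$-fold Mellin integral, evaluates one part by beta integrals, and continues the remaining parts by repeated integration by parts. S.~Rutard \cite{Ru} treats a different family of series, also through integrals.

Our purpose is to give a simpler proof of the theorem of \cite{EM}. Its statement needs the following notations, in which $\Nb,\alphab\in\N_0^n$.
\begin{enumerate}
\item The sum of the coordinates of a vector $\alphab$ is $|\alphab|$, and $\X^{\kb}:=X_1^{k_1}\cdots X_n^{k_n}$.
\item $K(\Nb,\alphab)$ is the set of $j\in\{1,\dots,n\}$ with $\sum_{i=j}^n\alpha_i=n+1-j+\sum_{i=j}^nN_i$, and $L(\Nb,\alphab)$ is the set of $j\in\{1,\dots,n\}$ with $\alpha_j\ge N_j+1$.
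\item For $I\subset\{1,\dots,n\}$, the set $\mathcal J(I,\Nb)$ consists of the $\alphab\in\N_0^n$ with $K(\Nb,\alphab)=I$ and $|L(\Nb,\alphab)|=|I|$. It is finite by Lemma \ref{count}.
\item The numbers $c_n(\bb;\alphab,\kb)$ are determined by
$$\prod_{j=1}^n(X_1+\dots+X_j+b_j)^{\alpha_j}=\sum_{\kb\in\N_0^n,\ |\kb|\le|\alphab|}c_n(\bb;\alphab,\kb)\,\X^{\kb}.$$
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1]{EM}}]\label{main}
Assume \eqref{hyp}. Let $\Nb\in\N_0^n$, and let $\thetab\in\C^n$ satisfy $\Theta_j:=\theta_j+\dots+\theta_n\ne0$ for $1\le j\le n$. Then $\lim_{t\to0}\zeta_n(-\Nb+t\thetab;\gammab;\bb)$ exists and equals
\begin{align}
&\sum_{I\subset\{1,\dots,n\}}\ \sum_{\alphab\in\mathcal J(I,\Nb)}\ \sum_{\substack{\kb\in\N_0^n\\ |\kb|\le|\alphab|}}
\frac{c_n(\bb;\alphab,\kb)\,(-1)^{n-|I|+\sum_{j\in L}(\alpha_j-N_j)}\prod_{j\notin L}\binom{N_j}{\alpha_j}}
{\prod_{j\in L}\alpha_j\binom{\alpha_j-1}{N_j}\ \prod_{j\notin I}\big(n+1-j+\sum_{i=j}^n(N_i-\alpha_i)\big)}\nonumber\\
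&\qquad\qquad\times\Big(\gamma_1^{|\Nb|-|\alphab|+n+k_1-1}\prod_{j=2}^n\gamma_j^{k_j-1}\Big)\,
\frac{\prod_{j\in L}\theta_j}{\prod_{j\in I}\Theta_j}\ \prod_{j=1}^nB_{k_j},\label{formula}
\end{align}
where $L$ stands for $L(\Nb,\alphab)$.
\end{theorem}

\noindent
{\bf Remark:} In the arXiv version of \cite{EM}, the index set of the product of the $\theta_j$ is misprinted as $I(\alphab,N)$. Proposition 2 there shows that $L(\Nb,\alphab)$ is meant.

\medskip
The idea of the proof can be seen for the Riemann zeta-function at $s=0$. Put $G(z)=z^{1-s}/(s-1)+z^{-s}/2$ and $R(z)=z^{-s}-G(z)+G(z+1)$. Then $R(m)\ll m^{-\Re(s)-2}$, and telescoping gives $\zeta(s)=G(1)+\sum_{m\ge1}R(m)$, which remains valid for $\Re(s)>-1$. At $s=0$ the function $R$ is a polynomial tending to zero. So $R=0$ and $\zeta(0)=G(1)=-1/2$. We do the same with one function $G_j$ for each summation variable. The parameters $\gammab$ and $\bb$ never move, no other class of zeta-functions is introduced, and the only remainder estimate is read off from a power series in $1/z$.

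Several ingredients are borrowed. Subtracting a telescoping series is Kummer's classical transformation (see \cite{Kn}). The $G_j$ are truncated expansions of Euler-Maclaurin type, and such expansions were applied to multiple zeta-functions in \cite{AET,MP,Sa}. The difference equation of Lemma \ref{diff} is of the kind known for Hurwitz multizeta functions \cite{Bo}, and related translation formulas give elementary meromorphic continuations in \cite{MSV,MV}. The umbral substitution $X^k\mapsto B_k$ was used for values at negative integers in \cite{MJV}. Finally, Lemma \ref{count} condenses Lemmas 2 and 3 of \cite{EM}, and our formal series $Y_j$ is modelled on the expansion of the integral in Proposition 2 of \cite{EM}. What we add is the identity \eqref{identity} and the termwise vanishing of its remainder. No result of these papers is assumed below.

\section{Two useful lemmas}

For $1\le j\le n$, $\s\notin\mathcal P$ and $\alphab=(\alpha_j,\dots,\alpha_n)\in\N_0^{n+1-j}$, put
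$$A_j(\s,\alphab):=\prod_{i=j}^n\binom{-s_i}{\alpha_i}\frac1{\sigma_i+\alpha_i+\dots+\alpha_n}.$$

\begin{lemma}\label{count}
Let $\Nb,\thetab$ be as in Theorem \ref{main}, and put $\delta:=1/(2\max_j|\Theta_j|)$. Let $\alphab\in\N_0^n$, $K=K(\Nb,\alphab)$ and $L=L(\Nb,\alphab)$. The rational function $t\mapsto A_1(-\Nb+t\thetab,\alphab)$ has no pole in $|t|\le\delta$, and it vanishes at $t=0$ unless $|L|=|K|$. If $|L|=|K|$, then $|\alphab|\le|\Nb|+n$ and the value at $t=0$ is
\begin{equation}\label{value}
\frac{(-1)^{n-|K|+\sum_{j\in L}(\alpha_j-N_j)}\prod_{j\notin L}\binom{N_j}{\alpha_j}}
{\prod_{j\in L}\alpha_j\binom{\alpha_j-1}{N_j}\ \prod_{j\notin K}\big(n+1-j+\sum_{i=j}^n(N_i-\alpha_i)\big)}
\cdot\frac{\prod_{j\in L}\theta_j}{\prod_{j\in K}\Theta_j}.
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{count}:}\\
Put $e_j=\alpha_j-N_j-1$. Then $j\in L$ means $e_j\ge0$, and $j\in K$ means $e_j+\dots+e_n=0$. The $j$-th denominator of $A_1$ is $e_j+\dots+e_n+t\Theta_j$. It equals $t\Theta_j$ if $j\in K$, and has no zero in $|t|\le\delta$ otherwise. The $j$-th numerator is the polynomial $\binom{N_j-t\theta_j}{\alpha_j}$, which for $j\in L$ equals
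$$t\theta_j(-1)^{\alpha_j-N_j}\frac{N_j!\,(\alpha_j-N_j-1)!}{\alpha_j!}+O(t^2)
=\frac{t\theta_j(-1)^{\alpha_j-N_j}}{\alpha_j\binom{\alpha_j-1}{N_j}}+O(t^2).$$
So $A_1$ is $t^{|L|-|K|}$ times a function holomorphic in $|t|\le\delta$ whose value at $0$ is \eqref{value}.

Now cut the list $1,\dots,n$ just before each element of $K$. This gives $|K|$ non-empty blocks on each of which the $e_j$ sum to $0$, preceded by a possibly empty block on which they sum to $|\alphab|-|\Nb|-n$. A non-empty block with non-negative sum meets $L$. Hence $|L|\ge|K|$, with strict inequality if $|\alphab|>|\Nb|+n$. \qed

\medskip
The second lemma is purely algebraic. It concerns formal series $\sum_{k\ge0}a_kz^{-w-k}$ with $w\in\C$ and $a_k\in\C[\X]$. The termwise derivative $\partial=d/dz$ lowers exponents by one, so every power series in $\partial$ acts on such series. For $h\in\C[\X]$ we put $f(z+h):=e^{h\partial}f(z)$, which amounts to expanding each power of $z+h$ by the binomial series. These shifts compose additively, commute with $\partial$ and, by Leibniz's rule, respect products.

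Let $\B:\C[\X]\to\C$ be the linear map with $\B(\X^{\kb})=B_{k_1}\cdots B_{k_n}$; we apply it to series coefficientwise. For $\s\notin\mathcal P$ and $u_j,\dots,u_n\in\C[\X]$, define
\begin{align}
Y_j\big(z;(u_i)_{i\ge j}\big)&:=\frac1{\gamma_j\cdots\gamma_n}\sum_{\alphab=(\alpha_j,\dots,\alpha_n)}A_j(\s,\alphab)\,u_j^{\alpha_j}\cdots u_n^{\alpha_n}\,z^{-\sigma_j-|\alphab|},\label{Y}\\
F_j(z)&:=\B\,Y_j\big(z;(b_i+\gamma_jX_j+\dots+\gamma_iX_i)_{i\ge j}\big)\label{F}
\end{align}
for $1\le j\le n$, and $Y_{n+1}=F_{n+1}:=1$.

\begin{lemma}\label{diff}
For $\s\notin\mathcal P$ and $1\le j\le n$ we have, as formal series,
$$F_j(z)-F_j(z+\gamma_j)=(z+b_j)^{-s_j}F_{j+1}(z).$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{diff}:}\\
Differentiating \eqref{Y} cancels the denominator $\sigma_j+|\alphab|$ of $A_j$, after which the sum over $\alpha_j$ is a binomial series. Thus
\begin{equation}\label{dY}
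-\gamma_j\,\partial Y_j\big(z;(u_i)_{i\ge j}\big)=(z+u_j)^{-s_j}\,Y_{j+1}\big(z;(u_i)_{i>j}\big).
\end{equation}
No exponent $-\sigma_j-k$ is zero, so a series with these exponents is determined by its derivative. Therefore \eqref{dY} and descending induction on $j$ give
\begin{equation}\label{shift}
Y_j\big(z;(u_i+h)_{i\ge j}\big)=e^{h\partial}\,Y_j\big(z;(u_i)_{i\ge j}\big).
\end{equation}
Now take $u_j=b_j$ and $u_i=b_i+\gamma_{j+1}X_{j+1}+\dots+\gamma_iX_i$ for $i>j$, and put $V=\B\,Y_j(z;(u_i)_{i\ge j})$. The $u_i$ do not involve $X_j$, so \eqref{shift} with $h=\gamma_jX_j$ yields
$$F_j=\sum_{k\ge0}\frac{B_k}{k!}(\gamma_j\partial)^k\,V .$$
By the definition of the $B_k$ it follows that $(1-e^{\gamma_j\partial})F_j=-\gamma_j\partial V$. Applying $\B$ to \eqref{dY} shows that $-\gamma_j\partial V=(z+b_j)^{-s_j}F_{j+1}(z)$. \qed

\section{The key proposition}

Fix $M\in\N_0$. For $j\le n$, let $G_j$ be the finite sum obtained from $F_j$ by keeping the terms with $|\alphab|\le M$, and let $G_{n+1}:=1$. We regard the $G_j$ as functions on the half-plane $\Re(z)\ge\Re(\gamma_1)$, where $z$, $z+b_j$ and $z+\gamma_j$ all have positive real part. There we define
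$$R_j(z):=(z+b_j)^{-s_j}G_{j+1}(z)-G_j(z)+G_j(z+\gamma_j)\qquad(1\le j\le n).$$
Both $G_j(z)$ and $R_j(z)$ depend holomorphically on $\s\notin\mathcal P$.

\begin{prop}\label{key}
\begin{enumerate}
\item Uniformly for $\Re(z)\ge\Re(\gamma_1)$ and for $\s$ in a compact subset of $\C^n\setminus\mathcal P$,
\begin{equation}\label{bound}
R_j(z)\ll|z|^{-\Re(\sigma_j)-M-2}.
\end{equation}
\item In $\Omega_M:=\{\s\notin\mathcal P\mid\Re(\sigma_j)>-M-1\ \text{ for }1\le j\le n\}$ we have
\begin{equation}\label{identity}
\zeta_n(\s;\gammab;\bb)=G_1(\gamma_1)+\sum_{j=1}^n\ \sum_{\substack{m_1\ge1\\ m_2,\dots,m_j\ge0}}R_j(z_j)\prod_{i<j}(z_i+b_i)^{-s_i},
\end{equation}
and the $n$ series converge absolutely and uniformly on compact subsets of $\Omega_M$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof of Proposition \ref{key}:}\\
$\bullet$ {\bf Proof of point 1:}
For $|z|>\max(|b_j|,|\gamma_j|)$, the function $z^{\sigma_j}R_j(z)$ is a finite sum of terms $a\,z^{-k}(1+h/z)^{w}$, where $k\in\N_0$, $h\in\{0,b_j,\gamma_j\}$, and $a$, $w$ are holomorphic in $\s\notin\mathcal P$. So it is a holomorphic function of $(\s,1/z)$, also at $1/z=0$, and its Taylor series in $1/z$ may be computed formally. With $T_j=F_j-G_j$, Lemma \ref{diff} gives the formal identity
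$$R_j(z)=\big(T_j(z)-T_j(z+\gamma_j)\big)-(z+b_j)^{-s_j}T_{j+1}(z).$$
The series $T_j$ contains only powers $z^{-\sigma_j-k}$ with $k\ge M+1$, so the difference in brackets contains only those with $k\ge M+2$. The same holds for the last term, because $s_j+\sigma_{j+1}=\sigma_j+1$. Hence $z^{\sigma_j+M+2}R_j(z)$ is still holomorphic in $(\s,1/z)$ at $1/z=0$. This proves \eqref{bound} for large $|z|$. For bounded $z$ it holds by continuity.

\smallskip\noindent
$\bullet$ {\bf Proof of point 2:}
By \eqref{bound}, the $j$-th series in \eqref{identity} is dominated termwise, up to a locally bounded constant, by the series \eqref{zeta} of depth $j$ at the point $(s_1,\dots,s_{j-1},\sigma_j+M+2)$. This point lies in $\mathcal D_j$ exactly when $\Re(\sigma_i)+M+1>0$ for all $i\le j$. So the convergence is as stated, and the right-hand side of \eqref{identity} is holomorphic in $\Omega_M$. The set $\Omega_M$ is connected, being a convex open set minus a locally finite union of complex hyperplanes. It therefore suffices to prove \eqref{identity} for $\s\in\mathcal D_n$.

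For such $\s$ we have $G_j(z)\ll|z|^{-\Re(\sigma_j)}\to0$ as $z\to\infty$, for each $j\le n$. Telescoping gives
\begin{equation}\label{tele}
\sum_{m\ge0}(z+\gamma_jm+b_j)^{-s_j}G_{j+1}(z+\gamma_jm)=G_j(z)+\sum_{m\ge0}R_j(z+\gamma_jm).
\end{equation}
Put $S_0=G_1(\gamma_1)$ and
$$S_j=\sum_{\substack{m_1\ge1\\ m_2,\dots,m_j\ge0}}G_{j+1}(z_j)\prod_{i\le j}(z_i+b_i)^{-s_i}\qquad(1\le j\le n).$$
These series converge absolutely, since $(s_1,\dots,s_{j-1},\sigma_j+1)\in\mathcal D_j$. Carry out the sum over $m_j$ in $S_j$ by \eqref{tele}, with $z=z_{j-1}$ if $j\ge2$ and $z=\gamma_1$ if $j=1$. We find that $S_j-S_{j-1}$ is the $j$-th series in \eqref{identity}. As $S_n=\zeta_n(\s;\gammab;\bb)$, summing over $j$ proves \eqref{identity}. \qed

\section{Completion of the proof of Theorem \ref{main}}

Take $M=|\Nb|+n$ and $\s=-\Nb+t\thetab$, and let $\delta$ be as in Lemma \ref{count}. Then
$$\sigma_j=-d_j+t\Theta_j,\qquad\text{where } d_j:=\sum_{i=j}^n(N_i+1)\le M.$$
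For $0<|t|\le\delta$ we have $0<|t\Theta_j|\le1/2$. So $\sigma_j$ is not an integer and $\Re(\sigma_j)\ge-M-1/2$, whence $\s\in\Omega_M$.

Lemma \ref{count}, applied to the last $n+1-j$ coordinates, shows that $A_j(\s,\alphab)$ is holomorphic in the disk $|t|\le\delta$ and vanishes at $t=0$ when $|\alphab|>d_j$. Hence, for each $z$, the functions $G_j(z)$ and $R_j(z)$ are holomorphic in this disk. Moreover, at $t=0$ only the powers $z^{d_j-|\alphab|}$ with $|\alphab|\le d_j$ survive in $G_j(z)$, and $(z+b_j)^{-s_j}$ becomes $(z+b_j)^{N_j}$. Thus {\it $R_j(z)|_{t=0}$ is a polynomial in $z$}.

On the circle $|t|=\delta$, the bound \eqref{bound} gives $R_j(z)\ll|z|^{-3/2}$ uniformly. By the maximum principle the same bound holds at $t=0$. A polynomial satisfying it is zero, so
$$R_j(z)|_{t=0}=0\qquad(1\le j\le n).$$

The series in \eqref{identity} converge uniformly on $|t|=\delta$, and their terms are holomorphic in $|t|\le\delta$. By the maximum principle again, they converge uniformly in the whole disk. Every term vanishes at $t=0$, so their sums tend to $0$ as $t\to0$. Therefore the limit in Theorem \ref{main} exists and equals $G_1(\gamma_1)|_{t=0}$. By \eqref{Y}, \eqref{F} and the definition of $c_n$, with $\gamma_iX_i$ in place of $X_i$, this number is
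$$\sum_{|\alphab|\le|\Nb|+n}A_1(-\Nb+t\thetab,\alphab)\big|_{t=0}\ \gamma_1^{|\Nb|+n-|\alphab|}\sum_{|\kb|\le|\alphab|}c_n(\bb;\alphab,\kb)\prod_{j=1}^n\gamma_j^{k_j-1}B_{k_j}.$$
By Lemma \ref{count}, only the $\alphab$ with $|L(\Nb,\alphab)|=|K(\Nb,\alphab)|$ contribute, and all of them lie in the range of summation. Inserting \eqref{value} and grouping them according to $I=K(\Nb,\alphab)$, we obtain \eqref{formula}. \qed

\end{document}
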